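\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\LA}{\mathsf A}
\newcommand{\LB}{\mathsf B}

\title{\bf Classification of Miura type transformations\\ for integrable lattices in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

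\begin{abstract}
All Miura type transformations between the nine known integrable lattices with one continuous and two discrete independent variables are described. The transformations may have any order and may involve any finite number of potentials. Each lattice is assigned a level $\ell\in\{0,1,2\}$. It is proved that no transformation raises the level, and that for $\ell(\LA)\ge\ell(\LB)$ there are exactly $\ell(\LA)-\ell(\LB)+1$ transformations from a lattice $\LA$ to a lattice $\LB$, up to shifts and point symmetries. All of them are given explicitly. In particular, the two subclasses found by Habibullin, Khakimova and Sakieva are connected, but in one direction only.
\end{abstract}

\section{Introduction}

Integrable equations with three independent variables come in families whose members are linked by non-invertible substitutions. The standard example is formed by the Kadomtsev--Petviashvili equation and its modified and Schwarzian versions \cite{BK}. The same pattern appears for fully discrete equations \cite{NCWQ,ABS,FuN} and for Toda type lattices \cite{ShYam}. Such substitutions are usually found one at a time. This does not show whether all of them have been found, or whether a missing link is really absent. We answer both questions for the known integrable lattices of the form
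\begin{equation}\label{one}
u^j_{n+1,x}=f(u^j_{n,x},u^{j+1}_n,u^j_n,u^j_{n+1},u^{j-1}_{n+1}).
\end{equation}

Let $P$ and $S$ be the shifts in $j$ and $n$, and put $Q=SP^{-1}$, $\Delta_1=P-1$, $\Delta_2=Q-1$. The total derivative in $x$ is denoted by $D$ or by a prime. For a function $g$ we write $g_1=Pg$, $g_2=Qg$, $g_{12}=Sg$, $g_{\bar1}=P^{-1}g$. Then \eqref{one} reads $u_{12}'=f(u',u_1,u,u_{12},u_2)$. In the numbering of \cite{HKS} the known integrable cases are:
\begin{enumerate}
\item[1)] $u_{12}'=u'+e^{u_{12}-u_1}-e^{u_2-u}$,
\item[2)] $u_{12}'=u'+e^{u_2-u_{12}}-e^{u_2-u}-e^{u-u_1}+e^{u_{12}-u_1}$,
\item[3)] $u_{12}'=u'\,\dfrac{u_{12}^2}{u_1u_2}$,
\item[4)] $u_{12}'=u'\,\dfrac{u_{12}-u_1}{u_2-u}$,
\item[5)] $u_{12}'=u'\,\dfrac{u_{12}(u_{12}-u_1)}{u_1(u_2-u)}$,
\item[6)] $u_{12}'=u'\,\dfrac{(u_{12}-u_1)(u_{12}-u_2)}{(u-u_1)(u-u_2)}$,
\item[7)] $u_{12}'=u'+e^{u+u_{12}-u_1-u_2}$,
\item[8)] $u_{12}'=u'+e^{u}+e^{u_{12}}-e^{u_1}-e^{u_2}$,
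\item[9)] $u_{12}'=u'+(u_{12}-u)(u_1+u_2-u-u_{12})$.
\end{enumerate}
Lattice 1) goes back to \cite{Hab95}, lattices 7), 8) to \cite{AdS}, lattices 2)--6) to \cite{FNR}, and lattice 9) to \cite{HKS}. The class \eqref{one} is studied through its Darboux integrable reductions in \cite{HabKh21,HabKh25}.

The closest earlier work is that of Habibullin, Khakimova and Sakieva \cite{HKS}. By introducing potentials of conservation laws they obtained seven Miura type transformations. These split the list into the subclasses $\{1,3,4,7,8,9\}$ and $\{2,5,6\}$, with no link between them. As far as we know, no uniqueness or non-existence theorem for such transformations has been available.

We allow a substitution to have arbitrary order and to contain finitely many auxiliary variables. Each of these solves an ordinary differential equation in $x$, or an ordinary difference equation along a direction that changes $j$ (Definition~\ref{def}). This covers local substitutions, the transformations of \cite{HKS}, and their compositions. Define the \emph{level} of a lattice by
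\[
\ell=0\ \text{ for 1), 3), 4), 7), 8), 9)},\qquad \ell=1\ \text{ for 2), 5)},\qquad \ell=2\ \text{ for 6)}.
\]

\begin{theorem}\label{main}
Let $\LA$ and $\LB$ be lattices from the list, possibly the same.
\begin{enumerate}
\item[(a)] If $\ell(\LA)<\ell(\LB)$, there is no Miura type transformation from $\LA$ to $\LB$.
\item[(b)] If $\ell(\LA)\ge\ell(\LB)$, there are exactly $\ell(\LA)-\ell(\LB)+1$ Miura type transformations from $\LA$ to $\LB$, up to shifts and the point symmetries of Table~\ref{tab}. They are compositions of the formulas of \S3.
\end{enumerate}
\end{theorem}

Thus 52 of the 72 ordered pairs of distinct lattices are connected, by 78 transformations in all, and the other 20 are not. Under transformations going both ways the list falls into exactly three classes.

The formulas of \S3 are semidiscrete forms of the classical substitutions mentioned above, and several of them appear in \cite{HKS}. The new content is that they exhaust all possibilities. The use of Fr\'echet derivatives and formal series comes from the symmetry approach \cite{ASY}. Rational difference operators are treated in \cite{CMW}, and the Darboux transformation of the three-point linear problem is reviewed in \cite{DN}.

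The article is arranged as follows. In \S2 we define the transformations and show that each of them produces two intertwining operators. In \S3 we construct the transformations. In \S4 we prove that there are no others.

\section{Conservation laws and Miura type transformations}

\subsection{Definition of the transformations}

Let $\F\supset\mathbb C$ be a field of functions on which the derivation $D$ and the automorphisms $P,Q$ act and commute. Let $\Omega$ be the $\F$-space spanned by the differentials $dg$, $g\in\F$. Since $d$ commutes with $D,P,Q$, the space $\Omega$ is a left module over
\[
\DD=\E[D],\qquad\text{where }\ \E=\F[P^{\pm1},Q^{\pm1}].
\]
Exponentials occurring in a lattice are assumed to lie in $\F$. Logarithms are only a shorthand, since lattices 1), 2), 7), 8) are rational in $e^u$. A \emph{shift} is an operator $T=P^kQ^l$. We write $\F^S$ for the subfield of $S$-invariant elements and $\CC$ for the subfield of elements invariant under all shifts. Elements of $\CC$ with zero derivative are called constants.

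For a solution $u\in\F$ of \eqref{one} put $a=f_{u'}$, $b=f_{u_1}$, $c=f_{u_2}$. Then $L\,du=0$, where
\[
L=(S-a)D-C,\qquad C=bP+cQ+f_{u_{12}}S+f_u .
\]
We call $u$ \emph{generic} if $abc\ne0$ and the differentials of all shifts of $u$ are linearly independent over $\F$. We call an operator \emph{ordinary} if it is a nonzero element of $\F[D]$, or of $\F[T]$ for a shift $T=P^kQ^l$ with $k\ne l$.

\begin{definition}\label{def}
The field $\F$ is \emph{admissible} over $u$ if there are $w^{(1)},\dots,w^{(s)}\in\F$ and ordinary operators $Y_1,\dots,Y_s$ such that the modules
\[
\Omega_0=\DD\,du,\qquad \Omega_i=\Omega_{i-1}+\DD\,dw^{(i)}
\]
satisfy $Y_i\,dw^{(i)}\in\Omega_{i-1}$ and $\Omega_s=\Omega$. A \emph{Miura type transformation} from $\LA$ to $\LB$ is a generic solution $v$ of $\LB$ that lies in a field admissible over a generic solution $u$ of $\LA$.
\end{definition}

In other words, $v$ depends on finitely many shifts and derivatives of $u$ and of the $w^{(i)}$. Each $w^{(i)}$ satisfies an ordinary equation, possibly nonlinear, whose coefficients depend on the preceding variables. The case $s=0$ is that of local substitutions.

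Suppose that $\Theta_1g=\Theta_2\tilde g$ is a conservation law, where $\Theta_1,\Theta_2$ are two of the operators $D,\Delta_1,\Delta_2,S-1$. We can adjoin to $\F$ a \emph{potential} $w$ with $\Theta_2w=g$ and $\Theta_1w=\tilde g$. The shifts or derivatives of $w$ not fixed by these relations become new independent variables. The enlarged field is again admissible, because at least one of $\Theta_1,\Theta_2$ is ordinary. We make such extensions freely.

In six of the transformations of \cite{HKS} the new variable $w$ has $\Delta_1w$ local. In the remaining one $(S-1)w$ and $(2S-P-Q)w$ are local, hence so is $\Delta_1^2w$. All seven therefore fit Definition~\ref{def}.

\subsection{Fr\'echet derivatives of nonlocal functions}

Grade $\E$ by $\deg P=1$, $\deg Q=-1$, so that $\deg S=0$. Let $\K$ be the skew field of fractions of $\F[S]$, and let $\HH=\K((P^{-1}))\supset\E$ be the skew field of formal series. Write $\sigma(X)$ for the term of highest degree of $X\in\HH$, and put $\deg0=-\infty$. Set
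\begin{equation}\label{UV}
\Lambda=(S-a)^{-1}C,\qquad U=P^{-1}b^{-1}(S-a),\qquad V=Q^{-1}c^{-1}(S-a).
\end{equation}
The highest and lowest terms of $\Lambda$ are $U^{-1}$ and $V^{-1}$. Make $\HH$ a $\DD$-module by letting $\E$ act by left multiplication and putting
\[
D\bullet X=X'+X\Lambda .
\]
Then $L\bullet1=0$ and $\sigma(D\bullet X)=\sigma(X)U^{-1}$. Let $\M$ be the closure of $\DD\bullet1$ in $\HH$, that is, the set of series approximated by elements of $\DD\bullet1$ up to terms of arbitrarily low degree. It is a submodule.

\begin{lemma}\label{lead}
The leading terms of the nonzero elements of $\M$ are exactly the products $ZU^{-k}$ with $k\ge0$ and $Z\in\E$ nonzero and homogeneous. Every ordinary operator acts injectively on $\HH$ and bijectively on $\M$.
\end{lemma}

\begin{proof}
We have $\sigma(ZD^k\bullet1)=ZU^{-k}$. For the converse give $ZD^i$ the weight $\deg Z+i$. Let $K\in\DD$ have weight $t$, top part $\sum_{i\le k}Z_iD^i$, and $K\bullet1\neq0$. The component of degree $t$ of $K\bullet1$ is $ZU^{-k}$, where $Z=\sum Z_iU^{k-i}$. If $Z\ne0$, this is the leading term.

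Suppose that $Z=0$. The operator $P^{-1}b^{-1}L$ equals $UD-1$ plus terms of negative weight. So, modulo $\DD L$ and terms of lower weight, $Z_iD^i\equiv Z_iUD^{i+1}$, and hence $K\equiv ZD^k=0$. We may therefore lower the weight of $K$ without changing $K\bullet1$. This stops after finitely many steps, because the weight is at least $\deg(K\bullet1)$. Passing to the closure adds no new leading terms.

If $Y$ is ordinary, then $\sigma(Y\bullet X)$ is $y\,\sigma(X)U^{-i}$ or $yT^i\sigma(X)$, where $y\in\F\setminus\{0\}$ and $i$ depend only on $Y$. So $Y$ is injective and permutes the set of leading terms of $\M$. The equation $Y\bullet X=X_0\in\M$ is then solved in $\M$ by successive approximation.
\end{proof}

\begin{lemma}\label{pi}
Let $\F$ be admissible over a generic solution $u$. There is a $\DD$-homomorphism $\pi:\Omega\to\M$ with $\pi(du)=1$. Put $\delta g=\pi(dg)$. A solution $v\in\F$ of any lattice \eqref{one}, with nonzero coefficients $a,b,c$, is generic if and only if $\delta v\ne0$.
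\end{lemma}

\begin{proof}
The ring $\E$ is an Ore domain, and $D^{k-1}L=(S-a)D^k+\cdots$. By induction on the order in $D$, for each $K\in\DD$ there are $Z,W\in\E$ with $Z\ne0$ and
\begin{equation}\label{ore}
ZK\in W+\DD L .
\end{equation}
If $K\,du=0$, then $W\,du=0$. By genericity $W=0$, and so $K\bullet1=0$. Thus $\pi(K\,du)=K\bullet1$ is well defined on $\Omega_0$.

Let $Y_i\in\F[\Theta]$, where $\Theta=D$ or $\Theta=T$, and put $\Sigma=\F[\Theta]\setminus\{0\}$. If $N$ is a finite-dimensional $\Theta$-stable subspace of a $\DD$-module, then so are $P^{\pm1}N$, $Q^{\pm1}N$ and $N+DN$. Hence the elements killed by some member of $\Sigma$ form a submodule. Applied to $\DD/\DD Y$ with $Y\in\Sigma$, this shows that $\Sigma$ is a left Ore set. Applied to $\Omega_i/\Omega_{i-1}$, it shows that for each $\omega\in\Omega_i$ there is $Y\in\Sigma$ with $Y\omega\in\Omega_{i-1}$. Since $\Sigma$ acts bijectively on $\M$, the formula $\pi(\omega)=Y^{-1}\bullet\pi(Y\omega)$ extends $\pi$ to a homomorphism on $\Omega_i$.

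Let $\delta v\ne0$. A relation $W\,dv=0$ with $W\in\E$ gives $W\delta v=0$, so $W=0$ and $v$ is generic. Now let $\delta v=0$. Choose a product $Y$ of ordinary operators with $Y\,dv=K\,du$, and choose $Z,W$ as in \eqref{ore}. Then $ZY\,dv=W\,du$. Applying $\pi$ gives $W=0$, so $ZY\,dv=0$. If $v$ were generic, the first paragraph of the proof, applied to $v$, would give $ZY\bullet1=0$ in the module $\HH$ built from $v$. This is impossible, since every factor of $ZY$ acts injectively.
\end{proof}

The map $\delta$ is a derivation and commutes with shifts. It vanishes on $\F^S$, because $S-1$ is invertible in $\HH$.

\subsection{Intertwining operators}

Let $U$ and $\tilde U$ be operators of the form $P^{-1}b^{-1}(S-a)$ with $ab\ne0$. An \emph{intertwiner} from $U$ to $\tilde U$ is a nonzero homogeneous $Z\in\E$ with $\tilde UZ=ZU$. Write $Z$ as a Laurent polynomial in $S$ times a power of $P$. Its \emph{order} is the difference between the highest and the lowest power of $S$. Orders add under multiplication. The intertwiners of order zero are the invertible operators $gT$, and we write $U\simeq\tilde U$ when one exists.

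We call $Z$ \emph{reduced} if $Z\notin\E U$. If $Z=Z_0U$, then $Z_0$ is an intertwiner of smaller order. So whenever an intertwiner exists, a reduced one exists.

A product of reduced intertwiners is reduced. Indeed, division by $S-a$ gives $Z\equiv zP^k$ modulo $\E U$ with a unique $z\in\F$, and $z\ne0$ exactly when $Z$ is reduced. If $\tilde Z\equiv\tilde zP^l$ modulo $\E\tilde U$, then $\tilde UZ=ZU$ implies $\tilde ZZ\equiv\tilde zP^lzP^k$ modulo $\E U$.

Let $\dagger$ be the formal adjoint, $(gT)^\dagger=T^{-1}g$. The operator $U^*=-V^\dagger$ has the same form as $U$.

\begin{proposition}\label{inter}
Let $v$ be a Miura type transformation between any two lattices \eqref{one}. Mark the operators built from $v$ with a tilde. Then there are reduced intertwiners from $U$ to $\tilde U$ and from $\tilde U^*$ to $U^*$.
\end{proposition}

\begin{proof}
The series $X=\delta v$ is nonzero. Applying $\pi$ to $\tilde L\,dv=0$ gives $X'+X\Lambda=\tilde\Lambda X$. The leading terms give $\sigma(X)U^{-1}=\tilde U^{-1}\sigma(X)$. By Lemma~\ref{lead}, $\sigma(X)=ZU^{-k}$ with $Z\in\E$, and so $\tilde UZ=ZU$.

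The whole construction is symmetric in $P$ and $Q$. Hence there is also a nonzero homogeneous $W\in\E$ with $\tilde VW=WV$. Then $W^\dagger$ is an intertwiner from $\tilde U^*$ to $U^*$.
\end{proof}

\section{Constructing the transformations}

In terms of $h=e^u$ lattice 8) reads
\begin{equation}\label{Lap}
(S-1)(\ln h)'=\Delta_1\Delta_2h .
\end{equation}
We attach to a solution of each lattice $\ell+1$ solutions of \eqref{Lap}. We shall use the operators
\[
U_h=P^{-1}h^{-1}(1-S),\qquad V_h=Q^{-1}h^{-1}(1-S).
\]

\subsection{Connection between equation 8) and equations 1), 3), 4), 7), 9)}

Each of these five lattices is equivalent to a pair of relations, the first of which defines $h$:
\begin{equation}\label{pairs}
\begin{array}{lll}
1)& \Delta_2u=\ln h,& (S-1)u'=\Delta_1h;\\[2pt]
3)& (\ln u)'=h,& \Delta_1\Delta_2\ln u=(S-1)\ln h;\\[2pt]
4)& u'=h\,\Delta_2u,& u_2'=h_{\bar1}\,\Delta_2u;\\[2pt]
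7)& \Delta_1\Delta_2u=\ln h,& (S-1)u'=h;\\[2pt]
9)& (S-1)u=-h,& \Delta_1\Delta_2u=-(\ln h)'.
\end{array}
\end{equation}
Eliminating $u$ gives \eqref{Lap}. This is immediate except in case 4). There $q=\Delta_2u$ satisfies $(\ln q)'=h_{\bar1}-h$ and $\Delta_2\ln q=\ln h_{\bar1}-\ln h_2$, and \eqref{Lap} is the compatibility condition of these two relations.

Conversely, let $h$ solve \eqref{Lap}. Introduce successively the potentials
\begin{equation}\label{pots}
\begin{array}{ll}
\Delta_1p=-(\ln h)',\quad (S-1)p=-\Delta_2h;\qquad& \Delta_2y=p,\quad (S-1)y=-h;\\[3pt]
z'=-\Delta_1y,\quad \Delta_2z=\ln h;& w'=-y,\quad \Delta_1w=z .
\end{array}
\end{equation}
The first pair is compatible by \eqref{Lap}, and each later pair by the preceding ones. The functions $y$, $z$, $w$, $e^{(S-1)w}$ satisfy the pairs 9), 1), 7), 3) of \eqref{pairs}, respectively. Next, $(z_2-z_{\bar1})'=h-h_{\bar1}$ shows that the relations
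\begin{equation}\label{pot4}
v'=e^{z_{\bar1}-z},\qquad \Delta_2v=e^{z_{\bar1}-z_2}
\end{equation}
are compatible. Their solution satisfies the pair 4).

\subsection{Connection between equations 2) and 8)}

For a function $\psi$ put
\[
H(\psi)=\frac{\psi_{12}-\psi}{\psi_1},\qquad
\hat H(\psi)=\frac{\psi_2}{\psi}-\frac{\psi_2}{\psi_{12}}=H(\psi)\frac{\psi_1\psi_2}{\psi\psi_{12}} .
\]
In terms of $\psi=e^u$ lattice 2) reads
\begin{equation}\label{mod}
(S-1)(\ln\psi)'=H(\psi)-\hat H(\psi).
\end{equation}
Let $\psi$ solve \eqref{mod}. Put $h=H(\psi)\neq0$, $\hat h=\hat H(\psi)$ and $p=(\psi'-\psi_2)/\psi$, so that
\begin{equation}\label{lax}
\psi_{12}=\psi+h\psi_1,\qquad \psi'=p\psi+\psi_2 .
\end{equation}
Up to the sign of $x$ this is the Lax pair of \cite{HKS}. Equation \eqref{mod} becomes $(S-1)p=-\Delta_2h$. Differentiating the first relation of \eqref{lax} then gives
\[
h(p\psi_1+\psi_{12})=h'\psi_1+h(p_1\psi_1+\psi_{12}),
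\]
that is, $\Delta_1p=-(\ln h)'$. Hence $h$ solves \eqref{Lap}. So does $\hat h$, by \eqref{mod} and the identity $\ln\hat h=\ln h-\Delta_1\Delta_2\ln\psi$. We have obtained two local substitutions from 2) to 8), and they link the two subclasses of \cite{HKS}.

For any $\psi$ with $h=H(\psi)\ne0$ and $\hat h=\hat H(\psi)$, consider the Darboux operator
\[
E_\psi=P^{-1}(\psi_{12}-\psi)^{-1}(\psi_{12}-\psi S)=P^{-1}+\frac{\psi_{\bar1}}{\psi}\,U_h .
\]
Using $(1-S)P^{-1}=h_{\bar1}U_h$ and $h_{\bar1}+\psi_{\bar1}/\psi=\psi_2/\psi$, we find
\[
U_{\hat h}E_\psi=P^{-1}\hat h^{-1}\Big(\frac{\psi_2}{\psi}-\frac{\psi_2}{\psi_{12}}S\Big)U_h=E_\psi U_h .
\]
Thus $E_\psi$ is a reduced intertwiner of order one from $U_h$ to $U_{\hat h}$. Note also that $E_\psi(\psi)=0$ and $U_h(\psi)=-\psi$.

\subsection{Connection between equations 5) and 2)}

Consider the relations
\begin{equation}\label{five}
\frac{\psi_1}{\psi}=-\frac{u}{u'},\qquad \frac{\psi_{12}}{\psi}=\frac{u}{u-u_2},
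\end{equation}
which are those of \cite[\S3.2]{HKS} up to signs. As equations for $\psi$ they are compatible exactly when $u$ solves 5). In that case
\begin{equation}\label{h5}
H(\psi)=\frac{u'u_2}{u(u_2-u)},\qquad \hat H(\psi)=\frac{u_2'}{u_2-u},
\end{equation}
and the logarithmic derivative of the second relation in \eqref{five} is \eqref{mod}.

Conversely, as equations for $u$ the relations read $u'/u=-\psi/\psi_1$ and $u_2/u=1-\psi/\psi_{12}$. Their compatibility condition is
\[
\big(\ln(1-\psi/\psi_{12})\big)'=\psi/\psi_1-\psi_2/\psi_{12},
\]
which is again \eqref{mod}. So \eqref{five} acts in both directions.

\subsection{Connection between equations 6) and 2)}

Lattice 6) is the compatibility condition of the relations (compare \cite[\S3.6]{HKS})
\begin{equation}\label{six}
\frac{\psi_1}{\psi}=\frac{u-u_1}{u_1'},\qquad \frac{\psi_2}{\psi}=\frac{u'}{u_2-u}.
\end{equation}
Put $\chi=u'\psi$. Then
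\begin{equation}\label{six2}
\frac{\psi_{12}}{\psi}=\frac{u-u_1}{u_{12}-u_1},\qquad
\frac{\chi_1}{\chi}=\frac{u-u_1}{u'},\qquad \frac{\chi_2}{\chi}=\frac{u_2'}{u_2-u},\qquad
\frac{\chi_{12}}{\chi}=\frac{u_{12}-u_2}{u-u_2}.
\end{equation}
Define
\begin{equation}\label{h6}
\begin{gathered}
h^{(0)}=\frac{u_1'}{u_{12}-u_1}+\frac{u_1'}{u_1-u},\qquad
h^{(2)}=\frac{u_2'}{u_{12}-u_2}+\frac{u_2'}{u_2-u},\\
h^{(1)}=\frac{u'(u_{12}-u)}{(u_1-u)(u_2-u)}
=\frac{u'}{u_1-u}+\frac{u_{12}'}{u_{12}-u_1}=\frac{u'}{u_2-u}+\frac{u_{12}'}{u_{12}-u_2},
\end{gathered}
\end{equation}
where the last two equalities hold by 6). From \eqref{six} and \eqref{six2} we obtain
\[
H(\psi)=h^{(0)},\qquad \hat H(\psi)=H(\chi)=h^{(1)},\qquad \hat H(\chi)=h^{(2)} .
\]
The logarithmic derivatives of $\psi_{12}/\psi$ and $\chi_{12}/\chi$ are $h^{(0)}-h^{(1)}$ and $h^{(1)}-h^{(2)}$. Hence both $\psi$ and $\chi$ solve \eqref{mod}. The first formula of \eqref{six2} also gives
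\begin{equation}\label{ker}
H(u\psi)=h^{(0)},\qquad E_\psi(u\psi)=P^{-1}\big((u-u_1)\psi\big)=\chi .
\end{equation}
In particular, $E_\chi E_\psi$ annihilates both $\psi$ and $u\psi$.

Affine maps of $u$ with constant coefficients preserve \eqref{six} and \eqref{h6}. For a constant $\kappa$, the pair $1/(u-\kappa)$, $(u-\kappa)\psi$ again satisfies \eqref{six}. So lattice 6) is M\"obius invariant. The function $h^{(0)}$ is invariant by \eqref{ker}, and $h^{(2)}$ is invariant by the symmetry $P\leftrightarrow Q$. Under $u\mapsto1/(u-\kappa)$ the function $h^{(1)}$ turns into
\begin{equation}\label{hk}
\hat H\big((u-\kappa)\psi\big)=h^{(1)}\,\frac{(u_1-\kappa)(u_2-\kappa)}{(u-\kappa)(u_{12}-\kappa)} .
\end{equation}

\subsection{Strings and standard transformations}

We have attached to a generic solution $u$ of each lattice a sequence $h^{(0)},\dots,h^{(\ell)}$ of nonzero solutions of \eqref{Lap}. We call it the \emph{string} of $u$ (Table~\ref{tab}). For $\ell\geq1$ its neighbouring members are joined by reduced intertwiners $E_i$ of order one from $U_{h^{(i-1)}}$ to $U_{h^{(i)}}$, namely $E_1=E_\psi$ and, for 6), $E_2=E_\chi$.

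\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|}
\hline
lattice&$\ell$&string&point symmetries\\ \hline
1)&0&$e^{u_2-u}$&$u+\gamma$,\quad $\Delta_2\gamma=(S-1)\gamma'=0$\\
3)&0&$u'/u$&$\gamma u$,\quad $\gamma'=0$, $\gamma\gamma_{12}=\gamma_1\gamma_2$\\
4)&0&$u'/(u_2-u)$&$\gamma u+\beta$,\quad $\gamma'=\beta'=\Delta_2\gamma=\Delta_2\beta=0$\\
7)&0&$e^{\Delta_1\Delta_2u}$&$u+\gamma$,\quad $\Delta_1\Delta_2\gamma=(S-1)\gamma'=0$\\
8)&0&$e^u$&the identity\\
9)&0&$u-u_{12}$&$u+\gamma$,\quad $(S-1)\gamma=\Delta_1\Delta_2\gamma=0$\\ \hline
2)&1&$H(e^u),\ \hat H(e^u)$&$u+\gamma$,\quad $\Delta_1\gamma=\Delta_2\gamma=0$\\
5)&1&\eqref{h5}&$\gamma u$,\quad $\gamma'=\Delta_2\gamma=0$\\ \hline
6)&2&\eqref{h6}&M\"obius maps with constant coefficients\\ \hline
\end{tabular}
\caption{Strings and the point symmetries used in Theorem~\ref{main}. The symmetries preserve the string, except that M\"obius maps may change $h^{(1)}$.}\label{tab}
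\end{table}

\begin{lemma}\label{ends}
For each of the nine lattices, $U\simeq U_{h^{(0)}}$ and $U^*\simeq U_{h^{(\ell)}}$. Moreover, $\delta h^{(i)}\ne0$ for all $i$.
\end{lemma}

\begin{proof}
For 1), 2), 7), 8), 9) we have $a=1$, so $U=U_{-b}$ and $V=V_{-c}$. The pairs $(-b,-c)$ are, respectively,
\[
(h_1,h),\qquad (h^{(0)},h^{(1)}),\qquad (h,h),\qquad (h_1,h_2),\qquad (h,h).
\]
For 3)--6) we have $f=u'F(u,u_1,u_2,u_{12})$. Conjugation by $1/u'$ turns $U$ and $V$ into $U_{-\hat b}$ and $V_{-\hat c}$, where $\hat b=u_1'\,\partial_{u_1}\ln F$ and $\hat c=u_2'\,\partial_{u_2}\ln F$. The pairs $(-\hat b,-\hat c)$ are, respectively,
\[
(h_1,h_2),\qquad (h_1,h_{\bar1}),\qquad (Ph^{(0)},h^{(1)}),\qquad (h^{(0)},h^{(2)}).
\]
Shifting $h$ conjugates $U_h$ and $V_h$ by a shift. Finally, $G=Q^{-1}hP$ satisfies $-V_h^\dagger G=Q^{-1}(1-S)=GU_h$. This proves the first statement.

For 1), 2), 7), 8), 9) the functions $h^{(i)}$ depend only on shifts of $u$, and $\delta h^{(i)}$ is visibly a nonzero element of $\E$. For 3)--6), $\delta h^{(i)}$ is the sum of an element of $\E$ and a term $gT\Lambda$ with $g\ne0$. It is nonzero because $\Lambda\notin\E$.
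\end{proof}

Let $u$ solve $\LA$, and let $m=\ell(\LB)\le\ell=\ell(\LA)$. Take any segment
\[
h^{(i)},\dots,h^{(i+m)},\qquad 0\le i\le\ell-m,
\]
of the string of $u$. Then $\LB$ has a solution $v$ whose string is this segment:
\begin{itemize}
\item for $m=0$, take $e^v=h^{(i)}$ if $\LB$ is 8), and otherwise use \eqref{pots}, \eqref{pot4};
\item for $m=1$, take the corresponding solution $\psi$ or $\chi$ of \eqref{mod}, and apply \eqref{five} if $\LB$ is 5);
\item for $m=2$, take $v=u$.
\end{itemize}
The coefficients $a,b,c$ of $v$ are nonzero, and $\delta v\ne0$ because $\delta h^{(i)}\ne0$. So $v$ is generic by Lemma~\ref{pi}. We call these $\ell-m+1$ transformations \emph{standard}.

\section{On the completeness of the list of transformations}

Throughout this section $\F$ is admissible over a generic solution $u$ of a lattice from the list, and $\delta$ is built from $u$.

\subsection{Uniqueness of intertwining operators}

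We use the following consequences of Euclid's algorithm in $\F[S]$ (see \cite{CMW}). Each $R\in\K$ can be written as $BA^{-1}$ with $A,B\in\F[S]$ right coprime. Every other representation has the form $(BG)(AG)^{-1}$ with $G\in\F[S]$. Coprimality is expressed by a B\'ezout identity, so it is preserved under extension of the field.

\begin{lemma}\label{cent}
If $\delta h\ne0$ and $R\in\K$ commutes with $U_h$, then $R\in\CC$.
\end{lemma}

\begin{proof}
An element of $\F^S$ that commutes with $U_h$ is $P$-invariant. So it suffices to obtain a contradiction from $R\notin\F^S$. Put
\[
\eta^{(k)}=\prod_{i=0}^{k-1}P^iS^{k-1-i}h,\qquad a^{(k)}=\frac{S\eta^{(k)}}{\eta^{(k)}},\qquad R_k=\eta^{(k)}P^kRP^{-k}\big(\eta^{(k)}\big)^{-1}.
\]
The commutation relation reads $h^{-1}(S-1)R=PRP^{-1}\,h^{-1}(S-1)$. Conjugate it by $P^k$ and use $\eta^{(k+1)}=(P^kh)(S\eta^{(k)})$. This gives
\begin{equation}\label{rows}
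R_{k+1}\,(S-a^{(k)})=(S-a^{(k)})\,R_k .
\end{equation}
None of the $R_k$ lies in $\F^S$. In lowest terms their denominators all have the same degree $m$ in $S$.

The set $\F_t=\{g\in\F:\deg\delta g\le t\}$ is a subfield. It contains $\F^S$ and is stable under $S^{\pm1}$. Choose $t$ so that the coefficients of $R$ lie in $\F_t$. We claim that if the coefficients of $R_k$ lie in $\F_t$, then $a^{(k)}\in\F_t$.

Write $R_k=BA^{-1}$ with $A,B\in\F_t[S]$ right coprime. By \eqref{rows}, $R_{k+1}$ has numerator $(S-a^{(k)})B$ and denominator $(S-a^{(k)})A$, and the latter has degree $m+1$. Hence these two operators have a common right factor $S-s$ with $s\in\F$. Let $\alpha,\beta\in\F$ be the remainders of $A,B$ under right division by $S-s$. They are not both zero, and
\begin{equation}\label{ab}
s\,\alpha_{12}=a^{(k)}\alpha,\qquad s\,\beta_{12}=a^{(k)}\beta .
\end{equation}
It follows that $s\ne0$ and that $\mu\alpha+\nu\beta=0$ for some $\mu,\nu\in\F^S$, not both zero.

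The operator $\mu A+\nu B=\sum_{i=0}^r\gamma^{(i)}S^i$ is nonzero, since $R_k\notin\F^S$. Take $\gamma^{(r)}\ne0$. This operator is right divisible by $S-s$, so $r\ge1$ and
\[
\sum_{i=0}^r\gamma^{(i)}\,s\,(Ss)\cdots(S^{i-1}s)=0,\qquad \gamma^{(i)}\in\F_t .
\]
Applying $\delta$, we get $\deg(G\,\delta s)\le t$ for an operator $G\in\F[S]$ whose coefficient of $S^{r-1}$ is nonzero. Since $G$ is invertible of degree zero in $\HH$, we conclude that $s\in\F_t$. Then $\alpha,\beta\in\F_t$, and \eqref{ab} proves the claim.

By \eqref{rows} and induction, $a^{(k)}\in\F_t$ for all $k$. On the other hand, for $k\geq1$,
\[
\frac{\delta a^{(k)}}{a^{(k)}}=(S-1)\sum_{i=0}^{k-1}P^iS^{k-1-i}\,\frac{\delta h}{h}
\]
has degree $k-1+\deg\delta h$, which is unbounded. This is a contradiction.
\end{proof}

\begin{corollary}\label{uniq}
If $\delta h\ne0$, any two reduced intertwiners from $U_h$ to the same operator differ by a factor from $\CC$.
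\end{corollary}

\begin{proof}
Let the intertwiners be $Z$ and $\tilde Z$, and let $k=\deg\tilde Z-\deg Z$. Then $Z^{-1}\tilde ZU_h^k$ lies in $\K$ and commutes with $U_h$. So $\tilde ZU_h^k=\kappa Z$ with $\kappa\in\CC$. Both operators are reduced, which forces $k=0$.
\end{proof}

\begin{lemma}\label{zero}
Let $gT$ be an intertwiner from $U_h$ to $U_{\tilde h}$. Then $\tilde h=\gamma\,Th$ with $\gamma\in\F^S$. If $h$ and $\tilde h$ solve \eqref{Lap} and $\delta h\ne0$, then $\tilde h=Th$ and $g\in\CC$.
\end{lemma}

\begin{proof}
Replacing $h$ by $Th$, we may take $T=1$. The equality $gU_hg^{-1}=U_{\tilde h}$ means that $g\in\F^S$ and $\tilde h=\gamma h$ with $\gamma=g/g_1$. Subtracting the two equations \eqref{Lap} gives $\Delta_1\Delta_2\big((\gamma-1)h\big)=0$. Apply $\delta$ and cancel $\Delta_1\Delta_2$ in $\HH$. We get $(\gamma-1)\delta h=0$, so $\gamma=1$.
\end{proof}

\subsection{Comparison of the strings}

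We first describe the factorizations of $E=E_\ell\cdots E_1$, where $E=1$ for $\ell=0$.

\begin{lemma}\label{fact}
Let $\tilde h$ solve \eqref{Lap}. Let $E=WZ$, where $Z$ is an intertwiner of order $i$ from $U_{h^{(0)}}$ to $U_{\tilde h}$, and $W$ is an intertwiner from $U_{\tilde h}$ to $U_{h^{(\ell)}}$. Then, for some shift $T$ and some $\rho\in\CC$,
\[
\tilde h=Th^{(i)},\qquad Z=\rho\,TE_i\cdots E_1 .
\]
In the case $\ell=2$, $i=1$ this holds after a M\"obius transformation of $u$.
\end{lemma}

\begin{proof}
For $i=0$ apply Lemma~\ref{zero} to $Z$, and for $i=\ell$ apply it to $W^{-1}$. It remains to treat $\ell=2$, $i=1$.

By \eqref{ker}, $Z(\psi)$ and $Z(u\psi)$ lie in the kernel of $W$. An operator of order one has a kernel of dimension at most one over $\F^S$. Hence $Z$ annihilates a function $\theta=(\mu+\nu u)\psi$ with $\mu,\nu\in\F^S$ not both zero. Since $Z$ is an intertwiner, it also annihilates
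\[
U_{h^{(0)}}(\theta)=-(\mu_{\bar1}+\nu_{\bar1}u)\psi .
\]
As $u\notin\F^S$, the ratio $\mu:\nu$ is $P$-invariant. We may thus take $\theta=\psi$ or $\theta=(u-\kappa)\psi$ with $\kappa\in\CC$. In both cases $H(\theta)=h^{(0)}$. The operators $Z$ and $E_\theta$ have order one and annihilate $\theta$, so $Z=gTE_\theta$. Here $gT$ is an intertwiner from $U_{\hat H(\theta)}$ to $U_{\tilde h}$. If $\theta=\psi$, Lemma~\ref{zero} finishes the proof.

Let $\theta=(u-\kappa)\psi$, so that $\hat h=\hat H(\theta)$ is given by \eqref{hk}. For every constant $\kappa$ this function solves \eqref{Lap}. It is rational in $\kappa$, and $\partial_\kappa\ln\hat h=\Delta_1\Delta_2(u-\kappa)^{-1}$. Hence for any $\kappa\in\CC$
\[
(S-1)(\ln\hat h)'=\Delta_1\Delta_2\hat h+\kappa'\,(S-1)\Delta_1\Delta_2(u-\kappa)^{-1}.
\]
By Lemma~\ref{zero}, $T^{-1}\tilde h=\gamma\hat h$ with $\gamma\in\F^S$. This function solves \eqref{Lap}, so
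\[
\Delta_1\Delta_2\big((\gamma-1)\hat h\big)=\kappa'\,(S-1)\Delta_1\Delta_2(u-\kappa)^{-1}.
\]
Apply $\delta$ and cancel $\Delta_1\Delta_2$. We obtain the operator identity
\[
(\gamma-1)\,\delta\hat h=-\kappa'\,(S-1)(u-\kappa)^{-2}.
\]
The right-hand side lies in $\E$. But $\delta\hat h\notin\E$, since it differs from $(\hat h/u')\Lambda$ by an element of $\E$. Therefore $\gamma=1$ and $\kappa'=0$. After the replacement $u\mapsto1/(u-\kappa)$ we have $\theta=\psi$ and $\hat h=h^{(1)}$, and Lemma~\ref{zero} applies.
\end{proof}

\begin{proposition}\label{seg}
Let $v$ be a Miura type transformation from $\LA$ to $\LB$. Put $\ell=\ell(\LA)$ and $m=\ell(\LB)$. Then $m\le\ell$. After a shift of $v$ and, if $\LA$ is 6), a M\"obius transformation of $u$, the string of $v$ is a segment of the string of $u$.
\end{proposition}

\begin{proof}
Adjoin the potentials \eqref{five}, \eqref{six} for $u$ and $v$ where they are needed. Let $\tilde h^{(0)},\dots,\tilde h^{(m)}$ be the string of $v$, with intertwiners $\tilde E_1,\dots,\tilde E_m$. By Proposition~\ref{inter} and Lemma~\ref{ends} there are reduced intertwiners $Z$ from $U_{h^{(0)}}$ to $U_{\tilde h^{(0)}}$ and $W$ from $U_{\tilde h^{(m)}}$ to $U_{h^{(\ell)}}$.

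The product $W\tilde E_m\cdots\tilde E_1Z$ is a reduced intertwiner between the same operators as $E$. By Corollary~\ref{uniq}, after rescaling $W$,
\begin{equation}\label{key}
W\,\tilde E_m\cdots\tilde E_1\,Z=E_\ell\cdots E_1 .
\end{equation}
Comparing orders gives $\operatorname{ord}W+m+\operatorname{ord}Z=\ell$. In particular, $m\le\ell$.

Put $i=\operatorname{ord}Z$ and apply Lemma~\ref{fact} to the right factors $\tilde E_r\cdots\tilde E_1Z$ of \eqref{key}, for $0\le r\le m$. At most one of them requires a M\"obius transformation. That transformation preserves $h^{(0)}$ and $h^{(2)}$, so by Corollary~\ref{uniq} it changes $E$ only by a factor from $\CC$. We obtain
\[
\tilde h^{(r)}=T_rh^{(i+r)},\qquad \tilde E_r\cdots\tilde E_1Z\in\CC\,T_rE_{i+r}\cdots E_1 .
\]
Shift $v$ so that $T_0=1$. If $T_{r-1}=1$, then $\tilde E_r\in\CC\,T_rE_{i+r}$. Both $\tilde E_r$ and $E_{i+r}$ are combinations of $P^{-1}$ and $Q$ with nonzero coefficients, so $T_r=1$. Hence $\tilde h^{(r)}=h^{(i+r)}$ for all $r$.
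\end{proof}

\subsection{Recovering a solution from its string}

\begin{lemma}\label{rec}
Let $v$ and $\tilde v$ be generic solutions of $\LB$ in $\F$ whose strings are the same segment of the string of $u$. Then $\tilde v$ is obtained from $v$ by a point symmetry from Table~\ref{tab}.
\end{lemma}

\begin{proof}
For 8) there is nothing to prove. For 1), 3), 7), 9) subtract the pairs \eqref{pairs} written for $\tilde v$ and for $v$.

For 4) put $\gamma=\Delta_2\tilde v/\Delta_2v$. By \eqref{pairs}, $\tilde v'=\gamma v'$ and $\tilde v_2'=\gamma v_2'$, so $\gamma_2=\gamma$. Differentiating $\Delta_2\tilde v=\gamma\Delta_2v$ gives $\gamma'=0$. Then $\beta=\tilde v-\gamma v$ is annihilated by $D$ and $\Delta_2$.

For the higher levels, let $\psi$ and $\tilde\psi$ be solutions of \eqref{mod} that produce the same two neighbouring members of the string. By Corollary~\ref{uniq}, $E_{\tilde\psi}$ and $E_\psi$ are proportional, so $\tilde\psi_{12}/\tilde\psi=\psi_{12}/\psi$. Together with $H(\tilde\psi)=H(\psi)$ this gives $\tilde\psi/\psi\in\CC$. This settles 2), and by \eqref{five} it also settles 5).

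For 6) we get $\tilde\psi/\psi\in\CC$ and $\tilde\chi/\chi\in\CC$, hence $\gamma=\tilde v'/v'\in\CC$. By \eqref{six}, $\Delta_1\tilde v=\gamma\Delta_1v$ and $\Delta_2\tilde v=\gamma\Delta_2v$. Differentiation gives $\gamma'=0$, so $\tilde v-\gamma v$ is a constant.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part (a) is the inequality in Proposition~\ref{seg}.

For part (b), let $v$ be any Miura type transformation from $\LA$ to $\LB$. By Proposition~\ref{seg} we may assume that its string is a segment of the string of $u$. Adjoin to $\F$ the potentials of the standard transformation belonging to that segment. By Lemma~\ref{rec}, $v$ differs from the standard solution by a point symmetry.

It remains to show that the $\ell(\LA)-\ell(\LB)+1$ standard transformations are inequivalent. For the segment starting at $h^{(i)}$, the number $i$ is the order of a reduced intertwiner from $U_{h^{(0)}}$ to $U_{\tilde h^{(0)}}$. By Corollary~\ref{uniq} this order is uniquely determined. Shifts and the point symmetries of Table~\ref{tab} change $h^{(0)}$ and $\tilde h^{(0)}$ at most by shifts, so they preserve $i$. \qed

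\begin{remark}
The lattices are often identified up to rescaling of $x$ and the reflections $P\leftrightarrow Q$ and $(P,Q)\mapsto(P^{-1},Q^{-1})$. Part (a) remains true if $\LA$ and $\LB$ are subjected to such changes independently. Indeed, $U^{-1}$ and $V^{-1}$ are the extreme terms of $\Lambda$. So a change multiplies $U$ and $V$ by a common constant and may interchange them.

The level is the order of a reduced intertwiner $E$ from $U$ to $-V^\dagger$. The operator $E^\dagger$ is an intertwiner of the same order from $V$ to $-U^\dagger$. It is reduced, since $E=V^\dagger G$ would imply $E=-GU$. After a reflection, $V_h$ takes the form $\pm U_{Th}$, and the proof that $\delta h^{(\ell)}\ne0$ is unchanged. These are the only facts used in \eqref{key} and in the comparison of orders.
\end{remark}

\begin{remark}
Let $h$ be a generic solution of \eqref{Lap}, and let $p$ be as in \eqref{pots}. A nonzero solution of the Lax pair \eqref{lax} solves \eqref{mod} and is generic, so it raises the level. By part (a) it lies in no admissible field. Thus the Lax pair cannot be solved by finitely many of the ordinary equations allowed in Definition~\ref{def}.
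\end{remark}

\section*{Conclusions}

The Miura type transformations between the nine known integrable lattices \eqref{one} are completely described. A solution of a lattice of level $\ell$ carries a string of $\ell+1$ solutions of lattice 8), and every transformation selects a segment of this string. This gives the exact number of transformations for each pair of lattices, explicit formulas for all of them, and a proof that the level never increases.

Two matters lie outside the theorem. We have not treated auxiliary variables defined only by a difference equation in $n$, and we have not decided whether a lattice outside the list can be related to one inside it. For the latter problem Proposition~\ref{inter} supplies a test. If a lattice \eqref{one} has a Miura type transformation to a lattice of the list, then its operators $U$ and $U^*$ must be joined by an intertwiner.

\begin{thebibliography}{99}

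\bibitem{BK} L. V. Bogdanov, B. G. Konopelchenko, ``Analytic-bilinear approach to integrable hierarchies. I. Generalized KP hierarchy'', J. Math. Phys., \textbf{39} (1998), 4683--4700.

\bibitem{NCWQ} F. W. Nijhoff, H. W. Capel, G. L. Wiersma, G. R. W. Quispel, ``B\"acklund transformations and three-dimensional lattice equations'', Phys. Lett. A, \textbf{105}:6 (1984), 267--272.

\bibitem{ABS} V. E. Adler, A. I. Bobenko, Yu. B. Suris, ``Classification of integrable discrete equations of octahedron type'', Int. Math. Res. Not. (2012), 1822--1889; arXiv:1011.3527.

\bibitem{FuN} W. Fu, F. W. Nijhoff, ``Direct linearizing transform for three-dimensional discrete integrable systems: the lattice AKP, BKP and CKP equations'', Proc. R. Soc. A, \textbf{473} (2017); arXiv:1612.04711.

\bibitem{ShYam} A. B. Shabat, R. I. Yamilov, ``To a transformation theory of two-dimensional integrable systems'', Phys. Lett. A, \textbf{227} (1997), 15--23.

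\bibitem{HKS} I. T. Habibullin, A. R. Khakimova, A. U. Sakieva, ``Miura-type transformations for integrable lattices in 3D'', Mathematics, \textbf{11}:16 (2023), 3522; arXiv:2305.08557.

\bibitem{Hab95} I. T. Habibullin, ``Boundary conditions for integrable chains'', Phys. Lett. A, \textbf{207}:5 (1995), 263--268.

\bibitem{AdS} V. E. Adler, S. Ya. Startsev, ``Discrete analogues of the Liouville equation'', Theoret. and Math. Phys., \textbf{121}:2 (1999), 1484--1495.

\bibitem{FNR} E. V. Ferapontov, V. S. Novikov, I. Roustemoglou, ``On the classification of discrete Hirota-type equations in 3D'', Int. Math. Res. Not., \textbf{2015}:13 (2015), 4933--4974.

\bibitem{HabKh21} I. T. Habibullin, A. R. Khakimova, ``Characteristic Lie algebras of integrable differential-difference equations in 3D'', J. Phys. A: Math. Theor., \textbf{54}:29 (2021), 295202.

\bibitem{HabKh25} I. T. Habibullin, A. R. Khakimova, ``Nonlinear integrable lattices with three independent variables'', Ufa Math. J., \textbf{17}:2 (2025).

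\bibitem{ASY} V. E. Adler, A. B. Shabat, R. I. Yamilov, ``Symmetry approach to the integrability problem'', Theoret. and Math. Phys., \textbf{125}:3 (2000), 1603--1661.

\bibitem{CMW} S. Carpentier, A. V. Mikhailov, J. P. Wang, ``Rational recursion operators for integrable differential-difference equations'', Comm. Math. Phys., \textbf{370} (2019), 807--851; arXiv:1805.09589.

\bibitem{DN} A. Doliwa, M. Nieszporski, ``Darboux transformations for linear operators on two-dimensional regular lattices'', J. Phys. A: Math. Theor., \textbf{42} (2009), 454001; arXiv:0905.3484.

\end{thebibliography}
\end{document}
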